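\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\mc}{\mathcal}
\newcommand{\htop}{h_{\operatorname{top}}}

\title{On zero entropy and word complexity of arbitrary random substitution subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise zero topological entropy for the subshift of an arbitrary random substitution, with no assumption of primitivity, compatibility or constant length.
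The entropy vanishes if and only if every invariant measure is carried by the deterministic part of the substitution and finitely many periodic orbits, and if and only if there are finitely many ergodic measures.
This extends and sharpens a theorem of Mitchell on primitive random substitutions.
We also show that positivity of entropy is decidable, and prove a complexity gap: if the entropy vanishes, then $\log p(n)/n$ decays at least as fast as a negative power of an $s$-fold iterated logarithm, where $s$ is determined by the substitution and is at most the size of the alphabet.
For every $s\geq1$, an example shows that the number of logarithms cannot be reduced.
\end{abstract}

\maketitle

\section{Introduction}

The size of a subshift $X$ is measured by its \emph{complexity function} $p_X(n)$, the number of words of length $n$ that occur in $X$, and more coarsely by its \emph{topological entropy}
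\[
\htop(X)=\lim_{n\to\infty}\frac1n\log p_X(n).
\]
For the subshift of a deterministic substitution the complexity is at most quadratic \cite{ELR,pansiot}, so the entropy vanishes.
A random substitution offers each letter a finite set of images, and the choice is made afresh at every position.
Godr\`eche and Luck \cite{GL} observed that this can produce positive entropy, and the resulting class of subshifts is now known to contain all transitive shifts of finite type \cite{GRS}.
A basic problem is to determine when the choices produce entropy and what happens when they do not.

Rust and Spindeler \cite{RS} gave a sufficient condition for positive entropy in the primitive case.
Building on it, Mitchell \cite[Theorem~3.1]{mitchell} proved their conjecture that the subshift of a primitive random substitution has zero entropy exactly when it is the subshift of a deterministic substitution.
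He also showed that this is false without primitivity, and gave a criterion in terms of limiting letter frequencies for the constant length case \cite[Corollary~4.7]{mitchell}.
Formulas for the entropy are available for primitive random substitutions that are compatible \cite{gohlke} or of constant length \cite{mitchell}. Gohlke and Mitchell \cite{GM} later unified these, for a suspension of the subshift, under the hypothesis of geometric compatibility.
We know of no earlier characterisation of zero entropy that dispenses with both primitivity and constant length.

We give one for all random substitutions.
Theorem~\ref{THM:main} shows that Mitchell's theorem survives in full generality at the level of invariant measures.
The entropy is zero if and only if, apart from finitely many periodic orbits, every ergodic measure lives on the subshift generated by the letters that never lead to a choice.
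In that case there are finitely many ergodic measures; otherwise there is a continuum of them.
The conclusion is stronger than Mitchell's even under primitivity: zero entropy forces the random substitution \emph{itself} to be deterministic, unless its subshift is a single periodic orbit (Corollary~\ref{COR:primitive}).

Under primitivity, zero entropy implies at most linear complexity \cite[Corollary~3.2]{mitchell}, whereas the non-primitive examples in \cite[Section~5]{mitchell} include complexity of order roughly $\exp(n^\alpha)$ with $0<\alpha<1$.
Theorem~\ref{THM:gap} locates the gap in general. If the entropy vanishes, then
\[
\log p_X(n)=O\Big(\frac{n}{(\log\cdots\log n)^{\gamma}}\Big)
\]
for some $\gamma>0$, with one logarithm for each distinct exponential rate at which the shortest images of letters grow.
The same theorem gives an explicit criterion for zero entropy, which can be checked by an algorithm (Corollary~\ref{COR:decidable}).
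In Section~\ref{S:sharp} we show that the number of logarithms is optimal.
We do not determine the best exponent $\gamma$.

Several ingredients come from earlier work.
Producing entropy by exchanging realisations at many sites is the idea behind the splitting pairs of \cite{RS}, which also drive the proof in \cite{mitchell}.
Letters that need not grow are handled with the theory of bounded context-free languages of Ginsburg and Spanier \cite{GS}.
The growth rates of Section~\ref{S:gap} are of a kind studied for branching Markov decision chains \cite{RW,zijm}.

\section{Random substitution subshifts}

\subsection{Notation}

We fix an alphabet $\mc A$ with $q$ letters and write $\mc A^+$ for the set of non-empty words.
A word $u$ has length $|u|$, contains $|u|_v$ occurrences of the word $v$, and contains $|u|_B$ letters from the set $B\subseteq\mc A$.
For $y\in\R^{\mc A}$ we put $y(u)=\sum_i y(u_i)$.
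The one-sided and two-sided periodic sequences with block $u$ are $u^\infty$ and $u^{\Z}$.
The \emph{root} of $u$ is the shortest word of which $u$ is a power. Two non-empty words commute if and only if they have the same root.
We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. Implied constants may depend on the random substitution.

\subsection{Random substitutions and their subshifts}

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns to each letter $a$ a non-empty finite set $\vartheta(a)\subset\mc A^+$ of \emph{realisations}.
It acts on words and sequences by substituting each letter independently, and so can be iterated.
A word is \emph{legal} if it is a subword of an element of $\vartheta^k(a)$ for some $a\in\mc A$ and $k\geq0$.
The \emph{subshift} $X=X_\vartheta$ consists of the sequences in $\mc A^{\Z}$ all of whose subwords are legal.
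\end{definition}

Probabilities attached to the realisations do not affect $X$, so we omit them.
We assume throughout that $X\neq\varnothing$, and fix an integer $\ell\geq2$ that bounds the length of every realisation of a letter.
We call $\vartheta$ \emph{deterministic} if each $\vartheta(a)$ is a singleton, and \emph{primitive} if for some $k$ every letter occurs in a realisation of $\vartheta^k(b)$ for every $b\in\mc A$.
A \emph{marginal} of $\vartheta$ is a substitution $\theta$ with $\theta(a)\in\vartheta(a)$ for all $a$.
Realisations of legal words are legal, so $\vartheta(X)\subseteq X$.
Conversely, by compactness, every point of $X$ is a shift of a realisation of a point of $X$.

A \emph{tree of height $K$} is a finite ordered tree labelled by letters, with its root at level $K$ and all its leaves at level $0$, in which the children of a node labelled $a$ spell a word of $\vartheta(a)$.
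The nodes at any one level spell a legal word, and every legal word is spelled by an interval of leaves in some tree.
We write $n_x$ for the number of leaves below the node $x$.

\subsection{Deterministic and idle letters}

The \emph{descendants} of a letter $a$ are the letters occurring in realisations of $\vartheta^k(a)$ for $k\geq0$.

\begin{definition}
A letter $a$ is \emph{random} if $\#\vartheta(a)\geq2$, and \emph{idle} if $a\in\vartheta^k(a)$ for some $k\geq1$.
Let $\Delta$ be the set of letters with no random descendant. The restriction of $\vartheta$ to $\Delta$ is a deterministic substitution, and we denote its (possibly empty) subshift by $X_\Delta\subseteq X$.
Let $F$ be the set of idle letters, $\mc I$ the set of legal words in $F^+$, and $P_F$ the set of periodic points in $X\cap F^{\Z}$.
\end{definition}

An idle letter $a$ lies on a cycle of at most $q$ realisations of length one. All letters on this cycle are idle, and $a\in\vartheta^{q!}(a)$.

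A language is \emph{bounded} if it is contained in $w_1^*\cdots w_t^*$ for some words $w_1,\dots,w_t$.
We use the following results of Ginsburg and Spanier \cite{GS}; see \cite[Section~5.5]{ginsburg}.
The language of a context-free grammar without useless symbols is bounded if and only if, for each variable $\xi$, the terminal words $u$ arising in derivations $\xi\Rightarrow^*u\xi v$ commute pairwise, and so do the terminal words $v$.
Moreover, boundedness is decidable.

\begin{lemma}\label{LEM:idle}
The language $\mc I$ is context-free, with a grammar computable from $\vartheta$.
\begin{enumerate}[(a)]
\item If $\mc I$ is not bounded, there are words $u\neq u'$ of equal length all of whose concatenations are legal.
\item If $\mc I$ is bounded, then $P_F$ is finite and carries every invariant measure on $X\cap F^{\Z}$. Each word of $\mc I$ is a concatenation of $O(1)$ words, each of which is a letter or a subword of a point of $P_F$.
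\end{enumerate}
\end{lemma}

\begin{proof}
Start from any word in $\bigcup_{a}\bigcup_{0\leq i<q!}\vartheta^i(a)$ and rewrite one letter at a time, using the rules $a\to u$ for $u\in\vartheta^{q!}(a)$.
The words obtained form a context-free language, and every legal word is a subword of one of them.
Conversely, a subword $w\in F^+$ of one of them is legal: prolong the derivation until all its leaves have the same depth, using the rules $c\to c$ on the letters of $w$.
Context-free languages are effectively closed under taking subwords and intersecting with regular languages, so the first claim follows.

If $\mc I$ is not bounded, the criterion above gives non-commuting words $u_1,u_2$ all of whose concatenations are subwords of words in $\mc I$. Take $u=u_1u_2$ and $u'=u_2u_1$.

Suppose that $\mc I\subseteq w_1^*\cdots w_t^*$. Let $P$ be the union of the orbits of those $w_i^{\Z}$ for which every power of $w_i$ lies in $\mc I$.
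The other $w_i$ occur only with bounded exponents, so the decomposition in (b) holds with $P$ in place of $P_F$.
A word that does not occur in $P$ therefore occurs boundedly often in each word of $\mc I$, and so is null for every invariant measure on $X\cap F^{\Z}$.
Hence $P$ carries all these measures, and in particular $P=P_F$.
\end{proof}

\subsection{Invariant measures}

From now on, a \emph{measure} is a shift-invariant Borel probability measure. It is \emph{periodic} if it is carried by a single periodic orbit, and it \emph{charges} a word $v$ if the cylinder $[v]$ has positive mass.
We call $v$ \emph{frequent} if some measure on $X$, or equivalently some ergodic one, charges $v$.
If $v$ is not frequent, then $|w|_v=o(|w|)$ uniformly over legal words $w$, as one sees by taking limits of empirical measures.

Let $\sigma\colon\mc B\to\mc A^+$ be a morphism and $Z\subseteq\mc B^{\Z}$ a subshift.
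The tower $\{(z,i):z\in Z,\ 0\leq i<|\sigma(z_0)|\}$ factors onto the subshift $Y$ formed by the shifts of the points of $\sigma(Z)$.
Measures $\nu$ on $Z$ correspond bijectively to measures on the tower, and ergodic ones to ergodic ones. We write $\sigma_*\nu$ for the resulting measure on $Y$.
This is the normalised measure transfer of \cite{BHL}. It is weak$^*$ continuous, respects composition of morphisms, and preserves ergodicity and periodicity. It satisfies
\begin{equation}\label{EQ:transfer}
\sigma_*\nu[v]\geq\frac{\sum_b\nu[b]\,|\sigma(b)|_v}{\sum_b\nu[b]\,|\sigma(b)|},
\end{equation}
with equality when $v$ is a letter.
Ergodic measures lift through factor maps, so every ergodic measure on $Y$ equals $\sigma_*\nu$ for some ergodic $\nu$.
Applying \eqref{EQ:transfer} to marginals of powers of $\vartheta$ shows that if $a$ is frequent, then so is every subword of a realisation of $\vartheta^k(a)$.

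\section{Positivity of topological entropy}

The examples of intermediate complexity in \cite[Section~5]{mitchell} show that a zero entropy random substitution subshift can be much larger than any deterministic one.
Our first result says that invariant measures see nothing of this excess except finitely many periodic orbits.

\begin{theorem}\label{THM:main}
For every random substitution $\vartheta$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\htop(X)=0$.
\item There is a finite set $P\subseteq X$ of periodic points such that $X_\Delta\cup P$ carries every measure on $X$.
\item $X$ has finitely many ergodic measures.
\item $X$ has fewer than continuum many ergodic measures.
\end{enumerate}
If these hold, then $\mc I$ is bounded, and every ergodic measure that charges a letter outside $\Delta$ is periodic, with period at most $\ell^q$.
\end{theorem}

\begin{corollary}\label{COR:primitive}
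Let $\vartheta$ be primitive. Then $\htop(X)=0$ if and only if $\vartheta$ is deterministic or $X$ is a single periodic orbit.
In all other cases, $X$ has a continuum of ergodic measures.
\end{corollary}

\begin{proof}
Suppose that $\htop(X)=0$ and that $\vartheta$ is not deterministic.
By primitivity, $\Delta=\varnothing$ and every legal word is frequent. Hence (2) gives $X=P$.
The subshift of a primitive random substitution has a dense orbit \cite[Section~3]{RS}, so $X$ is a single periodic orbit.
The converse is clear, and the last claim follows from the equivalence of (1) and (4).
\end{proof}

If $w$ contains every letter, the orbit of $w^{\Z}$ is the subshift of the primitive substitution that sends each letter to $ww$. Thus Corollary~\ref{COR:primitive} contains \cite[Theorem~3.1]{mitchell}.
The set $P$ in (2) cannot be omitted, as the example $a\mapsto\{a,aba\}$, $b\mapsto\{bab\}$ from \cite{mitchell} shows.

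The proof of Theorem~\ref{THM:main} rests on three lemmas. The first converts zero entropy into commutation of words.

\begin{lemma}\label{LEM:commute}
Suppose that $\htop(X)=0$.
\begin{enumerate}[(a)]
\item If $v$ is frequent and $j\geq1$, then $\vartheta^j(v)$ contains at most one word of each length.
\item If an ergodic measure $\nu$ on $X$ charges a random letter, then there is a periodic orbit of period less than $\ell$ that contains every realisation of $\nu$-almost every point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For some $\delta>0$ and all large $n$, a word of length $n$ occurring in $X$ contains at least $\delta n$ disjoint copies of $v$.
Suppose that $\vartheta^j(v)$ contains two words of equal length. Choose between them independently at these copies, and fix the images of all other letters.
This gives $p_X(\ell^jn)\geq2^{\delta n}$, a contradiction.

(b) Let $a$ be a random letter charged by $\nu$. By (a), there are $u,u'\in\vartheta(a)$ with $|u|<|u'|$.
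Let $r$ be the root of the prefix of $u'$ of length $|u'|-|u|$, so that $|r|<\ell$.
For almost every $x$, all subwords of $x$ are frequent and $a$ occurs infinitely often in both directions.
Let $aza$ be a subword of such an $x$, where $z$ may be empty, and let $w\in\vartheta(z)$.
By (a), $u_1wu_2=u_2wu_1$ for all $u_1,u_2\in\vartheta(a)$.
So the words $u_1w$ with $u_1\in\vartheta(a)$ commute pairwise, and have a common root $r'$.
Then $u'w=(r')^iuw$ for some $i\geq1$, which shows that $r'=r$.
Every realisation of $x$ is a concatenation of such words $u_1w$, and hence a shift of $r^{\Z}$.
\end{proof}

Next, either of the two extreme hypotheses in Theorem~\ref{THM:main} allows us to replace $\vartheta$ by a marginal.

\begin{lemma}\label{LEM:desub}
Assume (1) or (4), and let $\theta$ be a marginal of $\vartheta$.
For every ergodic measure $\mu$ on $X$ there is an ergodic measure $\nu$ on $X$ with $\mu=\theta_*\nu$.
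\end{lemma}

\begin{proof}
Let $Z$ be the subshift of sequences $(x_i,u_i)_{i\in\Z}$ with $x\in X$ and $u_i\in\vartheta(x_i)$, and put $\sigma(a,u)=u$.
The shifts of the points of $\sigma(Z)$ make up $X$, so $\mu=\sigma_*\widehat\nu$ for an ergodic measure $\widehat\nu$ on $Z$.
Let $\nu$ be its projection to $X$.

Assume (1). If $\nu$ charges no random letter, then $u_i=\theta(x_i)$ almost surely, so $\mu=\theta_*\nu$.
Otherwise, $\mu$ and $\theta_*\nu$ are both carried by the periodic orbit of Lemma~\ref{LEM:commute}(b), and are therefore equal.

Assume (4). For $t\in[0,1]$, obtain $\widehat\nu_t$ from $\widehat\nu$ by replacing each $u_i$ with $\theta(x_i)$, independently with probability $t$.
This measure is a factor of the product of $\widehat\nu$ with a Bernoulli measure, so it is ergodic. It depends continuously on $t$.
Hence $t\mapsto\sigma_*\widehat\nu_t$ is a path of ergodic measures on $X$ from $\mu$ to $\theta_*\nu$.
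A non-constant path in a metric space takes continuum many values, so this path is constant.
\end{proof}

The last lemma is a version of the familiar argument that a system of finite rank has finitely many ergodic measures; compare \cite{BKMS}.
Fix a marginal $\theta$, and let $G$ be the set of letters $a$ with $|\theta^k(a)|\to\infty$.
Choose, once and for all, a sequence $k_i\to\infty$ along which $|\theta^{k_i}(a)|_v/|\theta^{k_i}(a)|$ converges for all $a\in G$ and all words $v$.
The limits are the cylinder values of measures $\mu^a$, for $a\in G$, on the subshift $X_\theta$.

\begin{lemma}\label{LEM:rank}
Let $\mu_0,\mu_1,\dots$ be ergodic measures on $X$ with $\mu_k=\theta_*\mu_{k+1}$.
Then either $\mu_0$ is carried by $F^{\Z}$, or $\mu_0=\mu^a$ for a letter $a\in G$ that is charged by infinitely many $\mu_k$.
\end{lemma}

\begin{proof}
Put
\[
\pi_k(a)=\frac{\mu_k[a]\,|\theta^k(a)|}{\sum_b\mu_k[b]\,|\theta^k(b)|},\qquad g_k=\sum_{a\in G}\pi_k(a).
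\]
If $b\notin G$, then $\theta(b)$ contains no letter of $G$. The case of equality in \eqref{EQ:transfer} therefore gives
\[
g_k=\frac{\sum_{b\in G}\mu_{k+1}[b]\sum_{a\in G}|\theta(b)|_a\,|\theta^k(a)|}{\sum_b\mu_{k+1}[b]\,|\theta^{k+1}(b)|}\leq g_{k+1}.
\]
Suppose that some $g_k$ is positive. Along a subsequence of $(k_i)$, some $a\in G$ then has $\pi_{k_i}(a)\to\pi>0$.
Applying \eqref{EQ:transfer} to $\mu_0=\theta^{k_i}_*\mu_{k_i}$ and passing to the limit gives $\mu_0\geq\pi\mu^a$. By ergodicity, $\mu_0=\mu^a$.

Suppose instead that every $g_k$ vanishes. For each $k$, every letter charged by $\mu_0$ then occurs in $\theta^k(b)$ for some $b\notin G$.
For such $b$, the length $|\theta^k(b)|$ is eventually constant. From then on only images of length one are used, and $q$ steps later every letter of $\theta^k(b)$ is idle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Assume (1) or (4). If $\mc I$ were not bounded, we could transfer Bernoulli measures by the morphism $0\mapsto u$, $1\mapsto u'$ of Lemma~\ref{LEM:idle}(a).
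The factor map from the tower is finite-to-one, so this would give ergodic measures on $X$ of every entropy in $(0,|u|^{-1}\log2]$. Thus $\mc I$ is bounded.

Let $\mu=\mu_0$ be ergodic. Lemma~\ref{LEM:desub} supplies ergodic measures with $\mu_k=\theta_*\mu_{k+1}$.
By Lemmas~\ref{LEM:rank} and~\ref{LEM:idle}(b), $\mu$ is carried by the finite set $P_F$ or is one of the measures $\mu^a$. This proves (3).
All these measures have zero entropy, since the subshift of a deterministic substitution has complexity $O(n^2)$ \cite{ELR}. So (1) holds by the variational principle.
As (3) implies (4), conditions (1), (3) and (4) are equivalent.
The same complexity bound shows that (2) implies (1).

Now assume (1). Suppose that $\mu_k$ charges a letter $a\notin\Delta$ for some $k\geq q$.
Let $i$ be least such that a realisation of $\vartheta^i(a)$ contains a random letter.
Then $i<q$ and $\vartheta^i(a)=\{\theta^i(a)\}$, so $\mu_{k-i}$ charges a random letter.
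By Lemma~\ref{LEM:commute}(b), $\mu_{k-i-1}$ is periodic with period less than $\ell$. Hence $\mu$ is periodic with period at most $\ell^k$.

It follows that a non-periodic ergodic measure equals $\mu^a$ for some $a\in\Delta$, and so is carried by $X_\Delta$.
Together with (3) and the ergodic decomposition, this proves (2).
Finally, if $\mu$ charges a letter outside $\Delta$, then so does $\mu_q$, because $\Delta$ is closed under taking descendants. The case $k=q$ above then gives the last assertion.
\end{proof}

\section{Quantitative results on complexity}\label{S:gap}

Theorem~\ref{THM:main} neither bounds the complexity function nor tells us how to test a given random substitution.
This section addresses both points.

\subsection{The complexity gap}

Let $m_k(a)$ be the least length of a word in $\vartheta^k(a)$. The \emph{rate} of the letter $a$ is
\[
\tau(a)=\limsup_{k\to\infty}m_k(a)^{1/k}\geq1.
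\]
Let $s\leq q$ be the number of distinct rates greater than $1$.
Define iterated logarithms by $\Lambda_0(x)=x$ and $\Lambda_{i+1}(x)=\log(e+\Lambda_i(x))$.
These functions are non-negative, increasing and concave on $[0,\infty)$. Hence $\Lambda_i(tx)\leq t\Lambda_i(x)$ for $t\geq1$.

\begin{definition}
A \emph{mean matrix} of $\vartheta$ is a matrix $M_{ba}=\sum_{u\in\vartheta(a)}\mathbf p_a(u)|u|_b$, where each $\mathbf p_a$ is a probability vector on $\vartheta(a)$, possibly with zero entries.
Consider the letters that occur in a point of $P_F$, or that lie in the support of a non-negative right eigenvector of a mean matrix with eigenvalue greater than $1$.
Let $E$ be the set of all their descendants, and put $D=\mc A\setminus E$.
\end{definition}

\begin{definition}
A word $r$ is \emph{rigid} if $\vartheta^j(r^\infty)$ consists of a single sequence for every $j\geq1$. Equivalently, for every $j$ the words of $\vartheta^j(r)$ commute pairwise.
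\end{definition}

Cyclic shifts of a rigid word are rigid, as one sees by fixing the image of an initial segment of $r^\infty$.

\begin{theorem}\label{THM:gap}
For every random substitution $\vartheta$, the condition $\htop(X)=0$ is equivalent to each of the following.
\begin{enumerate}[(1)]
\setcounter{enumi}{4}
\item There is a $\gamma>0$ such that $\log p_X(n)=O\big(n/\Lambda_s(n)^\gamma\big)$.
\item The language $\mc I$ is bounded, every point of $P_F$ has the form $r^{\Z}$ with $r$ rigid, and every letter of $E\setminus\Delta$ occurs in a rigid word of length at most $\ell^q$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{COR:decidable}
There is an algorithm that decides, given $\vartheta$, whether $\htop(X_\vartheta)=0$.
\end{corollary}

The proofs are completed in Section~\ref{SS:proof}.
When there are no idle letters, only the last requirement in (6) has any content. The following examples show the role of the other two.

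\begin{example}
For $a\mapsto\{ba,ca\}$, $b\mapsto\{b\}$, $c\mapsto\{c\}$, we have $\mc I=\{b,c\}^+$, which is not bounded.
The entropy is positive, although the only random letter is not frequent.
\end{example}

\begin{example}
For $a\mapsto\{a,aba\}$, $b\mapsto\{bab\}$, we have $\mc I=\{a\}$ and the word $ab$ is rigid, so (6) holds.
Now add a letter $t$ with $t\mapsto\{ta\}$. Then $\mc I=a^+$ is still bounded, and both letters of $E=\{a,b\}$ still occur in a rigid word.
However, $a^{\Z}\in P_F$ and $a$ is not rigid, so the entropy becomes positive.
\end{example}

\subsection{Rates and weights}

We need two applications of Farkas' lemma.
Statements like the first are known for branching Markov decision chains \cite{RW,zijm}; we include a short proof.

\begin{lemma}\label{LEM:rate}
For every letter $a$, we have $m_k(a)\gtrsim\tau(a)^k$.
\end{lemma}

\begin{proof}
Put $\lambda=\tau(a)$. Suppose that some $y\geq0$ satisfies $y(a)\geq1$ and $y(u)\geq\lambda y(b)$ for all $b\in\mc A$ and $u\in\vartheta(b)$.
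Then $y(w)\geq\lambda^k$ for all $w\in\vartheta^k(a)$, and we are done.

Otherwise, Farkas' lemma gives numbers $\rho(b,u)\geq0$ such that, with $\rho(b)=\sum_u\rho(b,u)$,
\[
\sum_{b,u}\rho(b,u)|u|_c+\mathbf 1_{\{a\}}(c)\leq\lambda\rho(c)\quad\text{for all }c\in\mc A.
\]
Take $\mathbf p_b(u)=\rho(b,u)/\rho(b)$, with an arbitrary choice if $\rho(b)=0$. The corresponding mean matrix satisfies $M\rho+\mathbf 1_{\{a\}}\leq\lambda\rho$.
Iterating gives $\sum_{k\geq0}\lambda^{-k-1}M^k\mathbf 1_{\{a\}}\leq\rho$.
Thus $\lambda^{-k}M^k\mathbf 1_{\{a\}}\to0$, and by the Jordan normal form the convergence is exponentially fast.
But $\|M^k\mathbf 1_{\{a\}}\|_1$ is the expected length of a random element of $\vartheta^k(a)$, so it is at least $m_k(a)$.
This contradicts $\tau(a)=\lambda$.
\end{proof}

\begin{lemma}\label{LEM:weights}
Every letter of $E$ is frequent. For each $\lambda>1$ there is a $y\in\R^{\mc A}$ such that
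\begin{equation}\label{EQ:weights}
\lambda y(a)\geq y(u)+\mathbf 1_D(a)\quad\text{for all }a\in\mc A,\ u\in\vartheta(a).
\end{equation}
Any such $y$ has $y(a)\geq\mathbf 1_D(a)/\lambda$ whenever $\tau(a)<\lambda$.
Moreover, if a tree of height $K$ with $n$ leaves spells the word $w^{(k)}$ at level $k$, then
\begin{equation}\label{EQ:discounted}
\sum_{k=1}^K\lambda^k|w^{(k)}|_D\lesssim n+\lambda^K,
\end{equation}
where the implied constant depends on $\lambda$.
\end{lemma}

\begin{proof}
Let $M\rho=\lambda\rho$, where $M$ is a mean matrix, $\lambda>1$ and $\rho$ is a probability vector.
Draw a letter according to $\rho$ and substitute $k$ times at random, using the probabilities that define $M$.
The result is a legal word with expected length $\lambda^k$, in which the expected number of copies of $a$ is $\lambda^k\rho(a)$.
If $a$ is not frequent, then for each $\varepsilon>0$ all legal words satisfy $|w|_a\leq\varepsilon|w|+C_\varepsilon$. This forces $\rho(a)=0$.
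Letters of periodic points are frequent, as are descendants of frequent letters, so the first claim follows.

If \eqref{EQ:weights} has no solution, Farkas' lemma gives $\rho(a,u)\geq0$ with $\sum_{a,u}\rho(a,u)|u|_c=\lambda\rho(c)$ for all $c$, and $\rho(a)>0$ for some $a\in D$.
As in the previous proof, $\rho$ is then an eigenvector of a mean matrix with eigenvalue $\lambda$. This contradicts the definition of $D$.

In a tree, \eqref{EQ:weights} gives $\lambda y(w^{(k)})\geq y(w^{(k-1)})+|w^{(k)}|_D$. Multiplying by $\lambda^{k-1}$ and summing, we obtain
\[
\lambda^Ky(w^{(K)})\geq y(w^{(0)})+\sum_{k=1}^K\lambda^{k-1}|w^{(k)}|_D,
\]
which implies \eqref{EQ:discounted}.
If $\tau(a)<\lambda$, apply this inequality to a tree with root $a$ and $m_K(a)$ leaves. Dividing by $\lambda^K$ and letting $K\to\infty$ gives $y(a)\geq\mathbf 1_D(a)/\lambda$.
\end{proof}

\subsection{Letters of zero frequency}

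Throughout this subsection we assume that $\mc I$ is bounded. Our aim is the following estimate, which shows in particular that $E$ is exactly the set of frequent letters.

\begin{prop}\label{PROP:sparse}
There is a $\gamma\in(0,1]$ such that $|w|_D\lesssim n/\Lambda_s(n)^\gamma$ for every legal word $w$ of length at most $n$.
\end{prop}

We first deal with subtrees that hardly grow. Call a node $x$ at level $k\geq1$ \emph{short} if $n_x\leq k/(2q)$.

\begin{lemma}\label{LEM:short}
Consider consecutive short nodes at level $k$, with labels $a_1,\dots,a_t$, whose leaves spell the words $w_1,\dots,w_t$.
There are $f_i\in\vartheta^k(a_i)$ such that $w_i\in\vartheta^{q!k}(f_i)$ and $f_1\cdots f_t\in\mc I$.
\end{lemma}

\begin{proof}
Let $x$ be the $i$th node. A path from $x$ to a leaf has $k\geq2qn_x$ edges, and fewer than $n_x$ of its nodes have more than one child.
It therefore contains $q$ consecutive realisations of length one, and so passes through an idle letter.
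Stop each path at its first idle letter.

Let $c$ be the label of a stopping node, at level $j$ say. Replace the subtree below it by $j$ steps along a cycle of length at most $q$ through $c$, ending at an idle letter $c'$.
The new leaves below $x$ spell a word $f_i\in\vartheta^k(a_i)\cap F^+$.
The length of the cycle divides $q!$, so $c\in\vartheta^{q!k-j}(c')$. Hence $w_i\in\vartheta^{q!k}(f_i)$.
Finally, $f_1\cdots f_t$ is legal because $a_1\cdots a_t$ is.
\end{proof}

Since $E$ is closed under taking descendants, $f_i\in E^+$ whenever $a_i\in E$, and $f_i$ contains a letter of $D$ whenever $w_i$ does.
Also, the letters occurring in $P_F$ lie in $E$, so Lemma~\ref{LEM:idle}(b) shows that each word of $\mc I$ contains $O(1)$ letters of $D$.

\begin{lemma}\label{LEM:branches}
Let $I$ be an interval of $n$ leaves in a tree, and call a node \emph{marked} if it is, or lies above, a leaf in $I$ with label in $D$.
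For any path descending from the root, only $O(\sqrt n)$ marked nodes lie off the path and have their parent on it.
\end{lemma}

\begin{proof}
Let $k\geq1$. At most two nodes at level $k$ lie above leaves both inside and outside $I$.
Among the nodes at level $k$ whose leaves all lie in $I$, at most $2qn/k$ are not short, and these divide the short ones into at most $1+2qn/k$ runs.
By Lemma~\ref{LEM:short} and the remarks after it, each run contains $O(1)$ marked nodes.
So there are $O(1+n/k)$ marked nodes at level $k$.

The nodes to be counted have disjoint subtrees. Each one at level at least $k$ therefore accounts for a different marked node at level $k$, and at most $\ell k$ of them lie at lower levels.
Take $k=\lceil\sqrt n\,\rceil$.
\end{proof}

A \emph{skeleton} in a tree is a non-empty set of leaves with labels in $D$, together with all their ancestors. All its labels lie in $D$.
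It has \emph{rate at most $\kappa$} if every child of each of its nodes, whether in the skeleton or not, has a label of rate at most $\kappa$.

\begin{lemma}\label{LEM:critical}
For each $\kappa\geq1$ there is a $\gamma\in(0,1]$ with the following property.
If a skeleton of rate at most $\kappa$ has $d$ leaves and lies in a tree of height $K$ with $n$ leaves, then
\[
d\lesssim n^{1-\gamma}\quad\text{if }\kappa=1,\qquad\qquad d\lesssim(K+1)^{-\gamma}(n+\kappa^K)\quad\text{if }\kappa>1.
\]
The implied constants depend on $\kappa$.
\end{lemma}

\begin{proof}
We may assume that $K\geq1$. The rate of a letter is at most the largest rate in any of its realisations, so all labels of the skeleton have rate at most $\kappa$.
Form a directed graph on $\{a\in D:\tau(a)\leq\kappa\}$, with an edge $a\to b$ if $b$ occurs in a word of $\vartheta(a)$ whose letters all have rate at most $\kappa$.
Paths in the skeleton follow edges of this graph.

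Let $\Gamma$ be the strongly connected component of the root label. Let $U$ be the set of skeleton nodes with label in $\Gamma$, and let $N_k$ be the number of these at level $k$.
The set $U$ is closed under taking ancestors. We claim that
\begin{equation}\label{EQ:component}
N_k\leq\kappa^{q+j-k}N_j\quad\text{for }0\leq k\leq j\leq K.
\end{equation}
Take $\lambda>\kappa$ and $y$ as in Lemma~\ref{LEM:weights}. Then $y$ is non-negative on letters of rate at most $\kappa$ and positive on $\Gamma$.
By \eqref{EQ:weights}, $y(b)\leq\lambda y(a)$ along each edge $a\to b$, so any two values of $y$ on $\Gamma$ differ by a factor of at most $\lambda^q$.
Again by \eqref{EQ:weights}, the sum of $y$ over the nodes of $U$ at one level is at most $\lambda$ times the sum at the level above.
Hence $N_k\leq\lambda^{q+j-k}N_j$, and letting $\lambda\downarrow\kappa$ proves \eqref{EQ:component}.

An \emph{exit} is a skeleton node outside $U$ whose parent lies in $U$. There are at most $\ell N_{k+1}$ exits at level $k$.
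Writing $d_x$ for the number of skeleton leaves below $x$, we have $d=N_0+\sum_{x\text{ exit}}d_x$.
Fewer vertices of the graph are reachable from the label of an exit than from the root label, and we use induction on this number.
So we may assume the lemma, with some exponent $\gamma$, for the part of the skeleton below each exit. In the base case there are no exits.

\emph{The case $\kappa=1$.}
By \eqref{EQ:component} and $N_K=1$, the set $U$ is a path. Lemma~\ref{LEM:branches} shows that the number $t$ of exits is $O(\sqrt n)$.
By concavity,
\[
d\lesssim1+\sum_{x\text{ exit}}n_x^{1-\gamma}\leq1+t^\gamma n^{1-\gamma}\lesssim n^{1-\gamma/2}.
\]

\emph{The case $\kappa>1$.}
We add to the induction the statement that $d\lesssim(K+1)^b\kappa^K$ for some $b\geq0$.
If this holds below the exits, then $N_k\lesssim\kappa^{K-k}$ gives it at the root with $b+1$ in place of $b$.

Put $B=n+\kappa^K$. By \eqref{EQ:discounted} with $\lambda=\kappa$, we have $\sum_{j=1}^K\kappa^jN_j\lesssim B$.
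Averaging \eqref{EQ:component} over $K/2<j\leq K$ then gives $\kappa^kN_k\lesssim B/K$ for $k\leq K/2$.
Let $1\leq H\leq K/2$ be an integer. The term $N_0$ and the exits at levels below $H$ contribute to $d$ at most a constant times
\[
N_0+\sum_{k<H}N_{k+1}(k+1)^b\kappa^k\lesssim H^{b+1}B/K.
\]
The remaining exits have disjoint subtrees, so they contribute at most a constant times
\[
H^{-\gamma}\Big(n+\sum_{k=H}^{K-1}N_{k+1}\kappa^k\Big)\lesssim H^{-\gamma}B.
\]
For $K\geq4$, the choice $H=\lfloor K^{1/(b+2)}\rfloor$ gives $d\lesssim K^{-\gamma/(b+2)}B$. For $K<4$ it suffices to use $d\leq n$.
\end{proof}

We now remove the rates one at a time, starting from the largest. Each removal costs one logarithm.

\begin{proof}[Proof of Proposition~\ref{PROP:sparse}]
Let $\kappa_0=1$, and let $\kappa_1<\dots<\kappa_s$ be the rates greater than $1$.
We claim that for $0\leq i\leq s$ there is a constant $C_i$ with the following property. If $0<\delta\leq1$ and a tree with $n$ leaves has a skeleton of rate at most $\kappa_i$ with at least $\delta n$ leaves, then
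\begin{equation}\label{EQ:descent}
\Lambda_i(n)\leq C_i\delta^{-C_i}.
\end{equation}
For $i=0$ this is Lemma~\ref{LEM:critical}.

Let $i\geq1$, and let $\gamma$ be the exponent of Lemma~\ref{LEM:critical} for $\kappa_i$.
Call a skeleton node \emph{heavy} if the label of one of its children has rate exactly $\kappa_i$.
A heavy node $x$ at level $k$ has $n_x\gtrsim\kappa_i^k$ by Lemma~\ref{LEM:rate}. Lemma~\ref{LEM:critical} then gives $d_x\lesssim k^{-\gamma}n_x$.
Choose $H=\lceil C\delta^{-1/\gamma}\rceil$ with $C$ so large that $d_x\leq\delta n_x/2$ for every heavy node above level $H$.

Suppose that the tree has height greater than $H$.
Discard the skeleton leaves that lie below a heavy node of level greater than $H$. The highest such nodes have disjoint subtrees, so at least $\delta n/2$ skeleton leaves remain.
Now delete all levels below $H$. The new tree has $n'$ leaves, where $n'\leq n\leq\ell^Hn'$.
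In it, the ancestors of the remaining skeleton leaves form a skeleton of rate at most $\kappa_{i-1}$ with at least $\delta\ell^{-H}n'/2$ leaves.
By induction, $\Lambda_{i-1}(n')\leq e^{O(H)}$.
If the height is at most $H$, this bound and $n\leq\ell^Hn'$ hold with $n'=1$.
In both cases $\Lambda_{i-1}(n)\leq\ell^H\Lambda_{i-1}(n')\leq e^{O(H)}$. Hence $\Lambda_i(n)\lesssim H$, which proves \eqref{EQ:descent}.

Every skeleton has rate at most $\kappa_s$. So for some $\gamma\in(0,1]$, a tree with $n$ leaves has $O(n/\Lambda_s(n)^\gamma)$ leaves labelled in $D$.

Now let $w$ be a legal word of length $n$, spelled by an interval $I$ of leaves in a tree.
Apart from its two ends, $I$ is the union of the leaf sets of subtrees that hang off the paths from the root to those ends.
By Lemma~\ref{LEM:branches}, only $O(\sqrt n)$ of these subtrees have a leaf labelled in $D$.
Those with at most $n^{1/4}$ leaves contribute $O(n^{3/4})$ to $|w|_D$, and the others contribute $O(n/\Lambda_s(n^{1/4})^\gamma)$.
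Since $\Lambda_s(n^{1/4})\gtrsim\Lambda_s(n)^{1/4}$ and $\Lambda_s(n)\lesssim n$, the required bound holds with exponent $\gamma/4$.
It is non-decreasing in $n$, so it also covers shorter words.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:gap}}\label{SS:proof}

\begin{proof}[Proof of Theorem~\ref{THM:gap}]
Condition (5) clearly implies zero entropy.

Suppose that $\htop(X)=0$. Then $\mc I$ is bounded by Theorem~\ref{THM:main}.
If $r^{\Z}\in X$, then $rr$ is frequent. Lemma~\ref{LEM:commute}(a) gives $uu'=u'u$ for all $u,u'\in\vartheta^j(r)$, so $r$ is rigid.
This applies to the points of $P_F$.
A letter of $E\setminus\Delta$ is frequent by Lemma~\ref{LEM:weights}, so by Theorem~\ref{THM:main} it occurs in a periodic point of $X$ with period at most $\ell^q$.
Hence (6) holds.

Finally, assume (6). Let $n$ be large, take $\gamma$ from Proposition~\ref{PROP:sparse}, and put
\[
\varepsilon=\Lambda_s(n)^{-\gamma},\qquad J=\lceil\varepsilon^{-1/2}\rceil.
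\]
Note that $\varepsilon n\gtrsim1$.
A \emph{piece} is a single letter or an element of $\vartheta^j(v)$, where $0\leq j\leq q!J$ and $v$ is a letter of $E$ or a subword of a point of $P_F$.

There are only $O(J)$ pieces of any given length.
Indeed, if $v\in\Delta$, then $\vartheta^j(v)$ is a singleton.
Otherwise, by (6), $v$ is a prefix of $r^\infty$ for one of finitely many rigid words $r$. Every element of $\vartheta^j(v)$ is then a prefix of the unique sequence in $\vartheta^j(r^\infty)$.

We claim that every legal word $w$ of length $n$ is a concatenation of $O(\varepsilon^{1/2}n)$ pieces.
Let $w$ be spelled by an interval $I$ of leaves in a tree.
At each level, the nodes with a leaf in $I$ spell a legal word of length at most $n$. By Proposition~\ref{PROP:sparse}, $O(\varepsilon n)$ of them are labelled in $D$. At most two of them also have a leaf outside $I$.
Call a node \emph{inner} if its level is at most $J$, its label is in $E$, and all its leaves lie in $I$.
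Then $I$ is partitioned into its leaves labelled in $D$ and the leaf sets of the maximal inner nodes. We count these parts as follows.
\begin{itemize}
\item There are $O(\varepsilon n)$ leaves labelled in $D$, and each is a piece.
\item A maximal inner node below level $J$ is the root, or its parent is labelled in $D$ or has a leaf outside $I$. There are $O(J\varepsilon n)$ such nodes, and each gives one piece.
\item At most $2qn/J$ inner nodes at level $J$ are not short, and each gives one piece.
\item The short inner nodes at level $J$ form $O(\varepsilon n+n/J)$ runs. By Lemma~\ref{LEM:short}, the leaves below a run spell an element of $\vartheta^{q!J}(f)$ with $f\in\mc I\cap E^+$. By Lemma~\ref{LEM:idle}(b), this is a concatenation of $O(1)$ pieces.
\end{itemize}
The total is $O(J\varepsilon n+n/J)=O(\varepsilon^{1/2}n)$, as claimed.

Thus, for a constant $C$ and $N=\lceil C\varepsilon^{1/2}n\rceil\leq n$,
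\[
p_X(n)\leq\sum_{t=1}^N\binom{n-1}{t-1}(CJ)^t\leq\Big(\frac{eCJn}{N}\Big)^N.
\]
Therefore $\log p_X(n)\lesssim n\varepsilon^{1/2}\log(2/\varepsilon)\lesssim n\varepsilon^{1/3}$, which is (5).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:decidable}]
We check condition (6). By Lemma~\ref{LEM:idle} and \cite{GS}, we can decide whether $\mc I$ is bounded.
If it is, a search finds words with $\mc I\subseteq w_1^*\cdots w_t^*$, since inclusion of a context-free language in a regular one is decidable.
Testing which of the languages $\mc I\cap w_i^*$ are infinite gives $P_F$.
Whether a letter lies in the support of an eigenvector as in the definition of $E$ is a first-order statement about real numbers, which is decidable by Tarski's theorem \cite{tarski}.
So $E$ is computable, as is $\Delta$.

It remains to decide whether a word $r$ is rigid. Put $r_0=r$.
If the words of $\vartheta(r_j)$ do not all commute, then $r$ is not rigid. If they do, let $r_{j+1}$ be their common root, so that $\vartheta^{j+1}(r^\infty)=\{r_{j+1}^\infty\}$.
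If some $r_j$ lies in $\Delta^+$, or if the sequence $(r_j)$ repeats, then $r$ is rigid.

One of these three events must occur. Otherwise, infinitely many $r_j$ contain a random letter.
For each such $j$, changing the image of that letter gives two distinct powers of $r_{j+1}$ whose lengths differ by less than $\ell$.
So $|r_{j+1}|<\ell$ infinitely often, and the sequence repeats after all.
\end{proof}

\section{Complexity close to exponential}\label{S:sharp}

The iterated logarithms in Theorem~\ref{THM:gap} are necessary.
In the following examples, a letter is kept at frequency zero only by the by-products of its own realisations. Switching to a faster rule dilutes all the by-products made so far.

\begin{prop}\label{PROP:sharp}
Let $s\geq1$, and define $\vartheta$ on $\{c,e_1,\dots,e_s\}$ by
\[
c\mapsto\{c^{i+1}e_i,\ e_ic^{i+1}:1\leq i\leq s\},\qquad e_i\mapsto\{e_i^{i+1}\}.
\]
Then $\vartheta$ has exactly $s$ rates greater than $1$, and for some $\gamma>0$,
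\[
\frac{n}{\Lambda_s(n)}\lesssim\log p_X(n)\lesssim\frac{n}{\Lambda_s(n)^\gamma}.
\]
In particular, $\htop(X)=0$, and $\Lambda_s$ cannot be replaced by $\Lambda_{s-1}$ in Theorem~\ref{THM:gap}, whatever the exponent.
\end{prop}

\begin{proof}
Clearly $\tau(e_i)=i+1$. Also $\tau(c)=2$, since $2^k\leq m_k(c)\leq2^k+k2^{k-1}$.
There are no idle letters, and $\Delta=\{e_1,\dots,e_s\}$.

Suppose that $M\rho=\lambda\rho$ for a mean matrix $M$ and a vector $\rho\geq0$ with $\rho(c)>0$.
Let $\alpha_i$ be the total probability of the two realisations of $c$ that contain $e_i$, and let $j$ be the largest index with $\alpha_j>0$.
The $c$-coordinate gives $\lambda=\sum_i\alpha_i(i+1)\leq j+1$. The $e_j$-coordinate then gives
\[
\lambda\rho(e_j)=(j+1)\rho(e_j)+\alpha_j\rho(c)>\lambda\rho(e_j),
\]
which is absurd. As $c$ is a descendant of no other letter, $c\notin E$.
Hence (6) holds, and Theorem~\ref{THM:gap} gives the upper bound.

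For the lower bound, put $\beta=(s+1)/s$. Given $k\geq1$, define $k_s=k$ and $k_i=\lceil\beta^{k_{i+1}}\rceil$ for $i<s$.
Start from $c$. For $i=1,\dots,s$ in turn, substitute $k_i$ times, using at every $c$ a realisation that contains $e_i$.
All the resulting words have the same length $n_k$ and the same number $d_k$ of copies of $c$.
They occur in $X$, because $c$ lies in the interior of its realisation $cce_1$.

At the end of stage $i$, the ratio of the number of copies of $e_i$ to the number of copies of $c$ is $k_i/(i+1)$.
Each later step multiplies this ratio by at most $\beta^{-1}$. For $i<s$, its final value is therefore at most $k_i\beta^{-k_{i+1}}/2\leq1$.
Hence $n_k\leq(s+k)d_k$.
In the last step alone, $d_k/(s+1)$ copies of $c$ each choose between two distinct words of equal length. It follows that
\[
\log p_X(n_k)\gtrsim d_k\gtrsim n_k/k.
\]
Moreover, $\log n_k\asymp k_1$ and $\log k_i\asymp k_{i+1}$, so $\Lambda_s(n_k)\asymp k$.

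Given a large $n$, let $k$ be least with $n_k\geq n$. Then $\Lambda_s(n)\geq\Lambda_s(n_{k-1})\gtrsim k$.
Subadditivity gives $\log p_X(n_k)\leq2(n_k/n)\log p_X(n)$, and so $\log p_X(n)\gtrsim n/k\gtrsim n/\Lambda_s(n)$.
\end{proof}

\begin{example}
For $s=2$, the random substitution
\[
c\mapsto\{cce,\ ecc,\ cccf,\ fccc\},\qquad e\mapsto\{ee\},\qquad f\mapsto\{fff\}
\]
has zero entropy and finitely many ergodic measures. Nevertheless, its complexity is at least $\exp(\delta n/\log\log n)$ for some $\delta>0$ and all large $n$.
\end{example}

\end{document}
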